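\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}

\newtheorem{THEO}{\bf Theorem}
\newtheorem{PR}{\bf Proposition}
\newtheorem{CO}{\bf Corollary}
\newtheorem{LM}{\bf Lemma}

\begin{document}
\title[Essential flows on closed Lorentzian manifolds]{Essential flows in conformal groups of closed Lorentzian manifolds}
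\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected essential group of conformal transformations of a closed smooth Lorentzian manifold of dimension $n\geq 3$ contains an essential one-parameter subgroup. This answers a question of Dumitrescu, Frances, Melnick, Pecastaing and Zeghib. It shows that the Lorentzian Lichnerowicz conjecture for the identity component of the conformal group is equivalent to the conjecture for single vector fields. For a large class of groups the result holds in every signature. It fails on non-compact Lorentzian manifolds, and its analogue for invariant volumes fails for general smooth actions on closed manifolds.\\

MSC-class: 53C50, 53C18, 57S20, 22D10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s1}
A group of conformal transformations of a semi-Riemannian manifold is called essential if it leaves no metric of the conformal class invariant. A complete conformal vector field is called essential if its flow is. By the theorem of J. Ferrand and M. Obata, the round sphere is the only closed Riemannian manifold with essential conformal group (cf. \cite{LF71}, \cite{Oba71}). On the sphere every connected essential group contains an essential flow, because a connected conformal group of a closed Riemannian manifold is inessential exactly when it is relatively compact.

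In Lorentzian signature this link with compactness is lost. Closed Lorentzian manifolds can have non-compact isometry groups (cf. \cite{AS97}, \cite{Zeg98}), and many of them have essential conformal groups (cf. \cite{Fra05}). The Lorentzian Lichnerowicz conjecture, which goes back to \cite{DAG91}, predicts that the latter are all conformally flat. It is known for connected semisimple groups \cite{Pec18}, for analytic metrics on simply connected manifolds \cite{MP22}, and for the identity component in the analytic three-dimensional case \cite{FM23}. In signature $(p,q)$ with $p,q\geq 2$ it is false \cite{Fra15}.

S. Dumitrescu, C. Frances, K. Melnick, V. Pecastaing and A. Zeghib singled out the version of the conjecture for one conformal vector field, and proved a local form of it for analytic metrics. They asked whether the existence of an essential one-parameter group is a stronger assumption than essentiality of the identity component $\Conf(M,g)^0$ (cf. \cite[Section 1.2]{DFMPZ25}). The difficulty is that the invariant metric may change from one flow to the next, and that metrics cannot be averaged over a non-compact group. The closest earlier result is due to Pecastaing, who reduced inessentiality of a solvable conformal group to that of its nilradical \cite{Pec23}.

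We show here that the two assumptions are equivalent on every closed smooth Lorentzian manifold. We do not prove the conjecture itself. The argument first produces an invariant metric which is only measurable. It then finds one flow whose invariant functions are invariant under a cocompact subgroup. This step combines the Mautner phenomenon (cf. \cite{Mau57}, \cite{Moo80}) with the idea of C. Pugh and M. Shub that generic flows of an abelian action have no additional invariants \cite{PS71}. The Lorentzian signature enters through the invariant form on the Lie algebra which Zeghib used for isometry groups \cite{Zeg98}. Section \ref{s2} contains the statements and two examples which mark their limits. All proofs are given in section \ref{s3}.

\section{Groups, flows and examples}
\label{s2}
Manifolds are smooth and connected. Let $(M,g)$ be a closed Lorentzian manifold of dimension $n\geq 3$. Its conformal group $\Conf(M,g)$ is a Lie group, and we identify the elements of its Lie algebra with conformal vector fields. Lie subgroups need not be closed. Throughout, $k$ is one of $0,1,\ldots,\infty$. The word essential refers to smooth metrics, i.e., to $k=\infty$.

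\begin{THEO}\label{TH1}
Let $(M,g)$ be a closed Lorentzian manifold of dimension $n\geq 3$, and let $G$ be a connected Lie subgroup of $\Conf(M,g)$. If every one-parameter subgroup of $G$ preserves some $C^k$-metric in the conformal class $[g]$, then $G$ preserves a $C^k$-metric in $[g]$.
\end{THEO}

\begin{CO}\label{CO1}
The group $\Conf(M,g)^0$ is essential if and only if $(M,g)$ admits an essential conformal vector field. The same holds for $\Conf(M,g)$ if it has finitely many components. In particular, the following assertions are equivalent in each dimension $n\geq 3$.
\begin{enumerate}
\item Every closed Lorentzian manifold with an essential conformal vector field is conformally flat.
\item Every closed Lorentzian manifold with essential $\Conf(M,g)^0$ is conformally flat.
\end{enumerate}
\end{CO}

Assertion (1) is Conjecture 2 of \cite{DFMPZ25}.

It is convenient to work with volumes. A $C^k$-volume is a positive density of class $C^k$. The assignment $e^{2f}g\mapsto e^{nf}\mathrm{vol}_g$ is an equivariant bijection from the $C^k$-metrics in $[g]$ to the $C^k$-volumes. Hence, in any signature, a conformal group preserves a metric of the class if and only if it preserves a volume of the same regularity.

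Let a Lie group $G$ act smoothly on a closed manifold $M$ with a fixed smooth volume $\nu_0$. We define the Jacobian by
\[ h^*\nu_0=J(h,\cdot)\,\nu_0\qquad\mbox{for}\ h\in G\ . \]
The action has \emph{bounded distortion} if $J$ is bounded on $G\times M$.

A real Lie algebra $\fs$ is \emph{triangular} if it has a full flag of ideals. Equivalently, $\fs$ is solvable and all $\ad X$, $X\in\fs$, have only real eigenvalues. We call a connected Lie group $G$ \emph{almost triangular} if
\begin{equation}\label{dec}
\fg=\fk+\fs\ ,
\end{equation}
where $\fs$ is a triangular subalgebra and $\fk$ is the Lie algebra of a compact subgroup $K\subset G$. The sum need not be direct. Examples are nilpotent groups, semisimple groups with finite centre, and identity components of real linear algebraic groups.

\begin{PR}\label{PR1}
Let $G$ be almost triangular, with a decomposition \eqref{dec}, and let $G$ act smoothly with bounded distortion on a closed manifold. Then almost every $X\in\fs$ has the following property. If $\nu$ is a continuous volume which is invariant under $\exp(\RR X)$, then
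\[ \bar\nu:=\int_K h^*\nu\ dh \]
is invariant under $G$.
\end{PR}

Thus, if the distortion is bounded and $G$ is essential, almost every element of $\fs$ is an essential vector field. We also obtain a result which needs no geometric structure.

\begin{THEO}\label{TH2}
Let an almost triangular group $G$ act smoothly on a closed manifold. If every one-parameter subgroup preserves a $C^k$-volume, then so does $G$. In particular, an essential almost triangular group of conformal transformations of a closed manifold of any signature contains an essential one-parameter subgroup.
\end{THEO}

In Lorentzian signature the algebraic hypothesis comes for free.

\begin{PR}\label{PR2}
Let $(M,g)$ be a closed Lorentzian manifold of dimension $n\geq 3$, and let $G\subset\Conf(M,g)$ be a connected Lie subgroup with bounded distortion.

a) If no element of $\fg$ is timelike at any point, then $G$ is almost triangular.

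b) Otherwise the closure $\bar G$ is almost triangular, and it has a decomposition \eqref{dec} with $\fs\subset\fg$.
\end{PR}

Some hypothesis on the group is needed in Theorem \ref{TH2}. Let $\tilde E=\RR\ltimes\CC$, where $t\in\RR$ acts on $\CC$ by $e^{it}$. This is the universal cover of the group of orientation preserving motions of the plane.

\begin{PR}\label{PR3}
There is a smooth action of $\tilde E$ on a closed $3$-manifold for which every one-parameter subgroup preserves a smooth volume, while $\tilde E$ preserves no continuous volume.
\end{PR}

So Theorem \ref{TH1} is not a formal property of Lie group actions. The action in Proposition \ref{PR3} is not claimed to be conformal. We do not know whether Theorem \ref{TH1} holds for all connected groups in higher signature.

Compactness of the manifold cannot be dropped either. We write points of $\RR^n=\RR\times\RR^{n-2}\times\RR$ as $y=(u,x,v)$ and set
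\[ Q:=2uv+|x|^2\ ,\qquad P:=Q-u^2=u(2v-u)+|x|^2\ . \]
Let $g_0$ be the Minkowski metric with quadratic form $Q$. The form $P$ is Lorentzian as well, and
\[ C:=\{\ P\leq 0,\ u\leq 0,\ 2v-u\geq 0\ \} \]
is one of its two closed convex cones.

\begin{PR}\label{PR4}
Let $n\geq 3$ and $M_0:=\RR^n\smallsetminus C$. Every one-parameter subgroup of $\Conf(M_0,g_0)$ preserves a smooth metric in $[g_0]$. The group $\Conf(M_0,g_0)^0$ preserves no continuous metric in $[g_0]$.
\end{PR}

\section{Proofs of the statements}
\label{s3}
We use the standard structure theory of Lie algebras as in \cite{Kna02}, together with the following facts.
\begin{itemize}
\item[(I)] A connected Lie group $G$ has a maximal compact subgroup $K$, and every compact subgroup is conjugate to a subgroup of $K$. There are $X_1,\ldots,X_r\in\fg$ such that $G=\exp(\RR X_1)\cdots\exp(\RR X_r)\,K$ (cf. \cite{Iwa49}).
\item[(II)] A one-parameter subgroup $\RR\to G$ is either a proper map or has relatively compact image.
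\item[(III)] For $n\geq 3$ the group $\Conf(M,g)$ preserves a parallelism on a bundle of second order frames, and its orbit maps on this bundle are closed embeddings (cf. \cite[Theorems I.3.2 and I.5.1]{Kob72}). Hence a sequence of conformal transformations converges if its $2$-jets at one point converge to an invertible jet. A conformal vector field which vanishes on an open set vanishes identically.
\end{itemize}

We begin with a measurable invariant volume.

\begin{LM}\label{LM1}
Let a connected Lie group $G$ act smoothly on a closed manifold $M$.

a) If every one-parameter subgroup preserves a continuous volume, then the action has bounded distortion.

b) If the action has bounded distortion, then there is a bounded Borel function $\rho\geq 1$ such that the measure $\mu:=\rho\,\nu_0$ is $G$-invariant.
\end{LM}

{\bf Proof.} The Jacobian satisfies
\begin{equation}\label{coc}
J(hh',x)=J(h,h'x)\,J(h',x)\ .
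\end{equation}
If a flow $\varphi^t$ preserves $f\nu_0$, then $J(\varphi^t,x)=f(x)/f(\varphi^tx)\leq\max f/\min f$. The function $J$ is also bounded on $K\times M$ for compact $K$. Now a) follows from (I) and \eqref{coc}.

For b) we set $\rho(x):=\sup_{h\in G}J(h,x)$. This function is bounded, lower semicontinuous and at least $1$. By \eqref{coc} we have $\rho(h'x)J(h',x)=\rho(x)$ for all $h'$ and $x$, which means $(h')^*\mu=\mu$.\hfill$\Box$\\

For a unitary representation $\pi$ of a Lie group $S$ we write $\Fix(S)$ for the space of invariant vectors, and $\Fix(X)$ for the space of vectors invariant under $\exp(\RR X)$. In the next proof, the first case is Mautner's argument and the second is that of Pugh and Shub.

\begin{LM}\label{LM2}
Let $S$ be a simply connected Lie group with triangular Lie algebra $\fs$. Let $\pi$ be a strongly continuous unitary representation of $S$ on a separable Hilbert space $\HS$. Then $\Fix(X)=\Fix(S)$ for almost every $X\in\fs$.
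\end{LM}

{\bf Proof.} We use induction on $\dim\fs$, the case $\fs=0$ being trivial. Let $\RR Z$ be a one-dimensional ideal, so that $[X,Z]=\chi(X)Z$ for a linear form $\chi$ on $\fs$. The subgroup $\exp(\RR Z)$ is closed and normal. Therefore $\HS_0:=\Fix(Z)$ and $\HS_1:=\HS_0^\perp$ are $S$-invariant. On $\HS_0$ the representation factors through $S/\exp(\RR Z)$, and the assertion holds there by induction. It remains to show that $\Fix(X)\cap\HS_1=0$ for almost every $X$.

Suppose first that $\chi\neq 0$. Let $\chi(X)\neq 0$ and $\xi\in\Fix(X)$. For all $s,t\in\RR$ we have
\begin{eqnarray*}
\|\pi(\exp sZ)\xi-\xi\|&=&\|\pi(\exp tX\,\exp sZ\,\exp(-tX))\xi-\xi\|\\
&=&\|\pi(\exp(e^{t\chi(X)}sZ))\xi-\xi\|\ .
\end{eqnarray*}
Letting $t\chi(X)\to-\infty$ gives $\xi\in\HS_0$. So every $X$ outside the hyperplane $\ker\chi$ has the required property.

Now suppose that $Z$ is central. Fix $X$ and set $F_t:=\Fix(X+tZ)\cap\HS_1$. For $t\neq t'$ the groups generated by $X+tZ$ and $X+t'Z$ commute, and so do the orthogonal projections onto $F_t$ and $F_{t'}$. Moreover,
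\[ F_t\cap F_{t'}\ \subset\ \Fix(Z)\cap\HS_1\ =\ 0\ . \]
Hence $F_t\perp F_{t'}$. Since $\HS$ is separable, $F_t\neq 0$ for at most countably many $t$. The set
\[ B:=\{\ X\in\fs:\ \Fix(X)\cap\HS_1\neq 0\ \} \]
therefore meets every line parallel to $Z$ in a countable set. By the mean ergodic theorem, the projection of a vector $\xi$ to $\Fix(X)$ equals $\lim_{m\to\infty}\frac1m\int_0^m\pi(\exp sX)\xi\,ds$, which is a Borel function of $X$. Testing on a countable dense subset of $\HS_1$ shows that $B$ is a Borel set. By Fubini's theorem it has measure zero.\hfill$\Box$\\

{\bf Proof of Proposition \ref{PR1}.} Let $\mu$ be the invariant measure of Lemma \ref{LM1}. The formula $\pi(h)f=f\circ h^{-1}$ defines a unitary representation of $G$ on the separable space $L^2(M,\mu)$. It is strongly continuous, since continuous functions are dense. Let $S\subset G$ be the connected subgroup with Lie algebra $\fs$, and let $\bar S$ be its closure. By Lemma \ref{LM2}, applied to the universal cover of $S$, almost every $X\in\fs$ satisfies
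\[ \Fix(X)=\Fix(S)=\Fix(\bar S)\ . \]
We fix such an $X$. Let $\nu$ be a continuous volume which is invariant under $\exp(\RR X)$. Then $\nu=f\mu$ with a bounded function $f\in\Fix(X)$. Hence $f$ is fixed by $\bar S$.

By \eqref{dec} the $K$-orbit of the base point in $G/\bar S$ is open. It is also compact, and $G/\bar S$ is connected. Thus $G=K\bar S$, and the orbit
\[ O:=\pi(G)f=\pi(K)f \]
is a compact subset of $L^2(M,\mu)$. The group of all isometries of the compact metric space $O$ is compact, so it preserves a probability measure $m$ on $O$. Since $G$ acts isometrically on $O$, the measure $m$ is $G$-invariant. Since $K$ acts transitively on $O$, the measure $m$ is the image of the Haar measure of $K$. Its barycentre
\[ \bar f=\int_K\pi(h)f\ dh \]
is therefore fixed by $G$. We have $\bar\nu=\bar f\mu$. So $\bar\nu$ is $G$-invariant as a measure, and hence as a continuous density.\hfill$\Box$\\

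{\bf Proof of Theorem \ref{TH2}.} The distortion is bounded by Lemma \ref{LM1}. Choose $X\in\fs$ as in Proposition \ref{PR1}. By assumption $\exp(\RR X)$ preserves a $C^k$-volume $\nu$. Its average over the compact group $K$ is again a $C^k$-volume, and it is $G$-invariant.\hfill$\Box$\\

We turn to Proposition \ref{PR2}. An element $X$ of the Lie algebra of a Lie group is called \emph{precompact} if $\exp(\RR X)$ is relatively compact in that group. In this case $\ad X$ is semisimple. The next lemma is an adaptation of a well-known argument for Killing fields. Groups with an open set of precompact elements, as in Lemma \ref{LM4}, were studied for the same reason in \cite{PZ10}.

\begin{LM}\label{LM3}
Let $X$ be a conformal vector field on a closed Lorentzian manifold of dimension $n\geq 3$, whose flow $\varphi^t$ preserves a finite measure of full support. If $X$ is timelike at some point, then $X$ is precompact in $\Conf(M,g)$.
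\end{LM}

{\bf Proof.} The open set $U:=\{g(X,X)<0\}$ is invariant under the flow. On $U$ the flow preserves the metric $g_X:=g/|g(X,X)|$, for which $X$ has length square $-1$. Hence it preserves the Riemannian metric
\[ g_R:=g_X+2\,g_X(X,\cdot)\otimes g_X(X,\cdot)\ . \]
By Poincar\'e recurrence there are $x\in U$ and $t_j\to\infty$ with $\varphi^{t_j}x\to x$. After passing to a subsequence, the $g_R$-orthogonal maps $d_x\varphi^{t_j}$ converge. Near $x$ we have
\[ \varphi^{t_j}=\exp_{\varphi^{t_j}x}\circ\ d_x\varphi^{t_j}\circ\exp_x^{-1} \]
with the exponential map of $g_R$. So the $2$-jets of $\varphi^{t_j}$ at $x$ converge to an invertible jet. By (III) the sequence $\varphi^{t_j}$ converges in $\Conf(M,g)$, and by (II) the field $X$ is precompact.\hfill$\Box$\\

\begin{LM}\label{LM4}
Let $G$ be a connected Lie group such that the set of precompact elements of $\fg$ has non-empty interior. Then $G$ has a decomposition \eqref{dec} with $\fs\subset[\fg,\fg]$.
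\end{LM}

{\bf Proof.} Let $W\subset\fg$ be a non-empty open set of precompact elements, and let $X\in W$ be regular. Since $\ad X$ is semisimple, $\fc:=\ker\ad X$ is a Cartan subalgebra. For $Y\in W\cap\fc$ the restriction of $\ad Y$ to $\fc$ is both semisimple and nilpotent, hence zero. Such elements $Y$ span $\fc$. Thus $\fc$ is abelian and has a basis of precompact elements. Consequently $\exp\fc$ lies in a maximal compact subgroup $K$, i.e., $\fc\subset\fk$.

Let $\fr$ be the radical of $\fg$, let $\fl$ be a Levi factor, and let $\fn:=[\fg,\fr]$, which is a nilpotent ideal. The semisimplicity of $\ad X$ gives
\begin{equation}\label{rad}
\fr=(\fr\cap\fc)\oplus[X,\fr]\ \subset\ \fk+\fn\ .
\end{equation}

Let $p:\fg\to\fg/\fr$ be the projection. The image of $K$ in the adjoint group of $\fg/\fr$ lies in a maximal compact subgroup. We denote the Lie algebra of the latter by $\fk'$ and claim that $p(\fk)=\fk'$. The centre of $\fk'$ commutes with $p(X)$. Since $\ad X$ is semisimple, the centraliser of $p(X)$ is $p(\fc)$. So $p(\fk)$ contains the centre of $\fk'$. Next, $[\fk',\fk']$ lifts to a compact semisimple subalgebra of $\fl$, which generates a compact subgroup of $G$ by Weyl's theorem. By (I) a conjugate of this subalgebra lies in $\fk$. Its image under $p$ is a semisimple subalgebra of $\fk'$ with the same dimension as $[\fk',\fk']$, and so it equals $[\fk',\fk']$. This proves the claim.

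Take an Iwasawa decomposition $\fg/\fr=\fk'\oplus\fa\oplus\fu$, and let $\fb\subset\fl$ be the lift of $\fa\oplus\fu$. Then
\[ \fs:=\fb+\fn \]
is a solvable subalgebra, contained in $[\fg,\fg]$. The claim and \eqref{rad} show that $\fg=\fk+\fb+\fr=\fk+\fs$.

Finally, consider the filtration of $\fg$ by $\fn$ and its lower central series. All its terms are ideals of $\fg$, and $\fn$ acts trivially on the successive quotients. These quotients are $\fl$-modules, and the elements of $\fb$ have real eigenvalues in every finite-dimensional $\fl$-module. Hence every element of $\fs$ has real eigenvalues on $\fg$, and $\fs$ is triangular.\hfill$\Box$\\

{\bf Proof of Proposition \ref{PR2}.} We take $\nu_0=\mathrm{vol}_g$. By continuity the closure $\bar G$ has bounded distortion as well. Let $\rho$ and $\mu$ be given by Lemma \ref{LM1} for $\bar G$. Since $h^*g=J(h,\cdot)^{2/n}g$, the measurable metric $\hat g:=\rho^{2/n}g$ is $\bar G$-invariant.

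a) Following \cite{Zeg98}, but with the measurable metric $\hat g$, we define
\[ \kappa(X,Y):=\int_M\hat g(X,Y)\ d\mu\qquad\mbox{for}\ X,Y\in\fg\ . \]
This symmetric form is $\Ad(G)$-invariant. By assumption $g(X,X)\geq 0$ for all $X\in\fg$, so $\kappa$ is positive semi-definite. Its kernel $\fz$ is an ideal, and it consists of the fields with $g(X,X)\equiv 0$.

We show that $\dim\fz\leq 1$. Let $X,Y\in\fz$ with $X\neq 0$. By polarisation, $X$ and $Y$ span a totally null subspace at every point. As $g$ is Lorentzian, we have $Y=fX$ with a smooth function $f$ on a ball where $X$ has no zero. There
\[ L_Yg-fL_Xg=df\otimes g(X,\cdot)+g(X,\cdot)\otimes df\ . \]
The left side is a multiple of $g$, and the right side has rank at most $2<n$. So both vanish and $f$ is constant. By (III), $Y$ is a constant multiple of $X$ on $M$.

The form $\kappa$ induces an invariant scalar product on $\fg/\fz$. Hence $\fg/\fz$ is the direct sum of its centre and a compact semisimple algebra. The radical $\fr$ of $\fg$ is the preimage of this centre, and $[\fr,\fr]\subset\fz$. Every subspace between $\fz$ and $\fr$ is therefore an ideal of $\fr$. As $\dim\fz\leq 1$, the algebra $\fr$ is triangular. A Levi factor $\fk$ of $\fg$ is compact semisimple and generates a compact subgroup. So $\fg=\fk+\fr$ is a decomposition \eqref{dec}.

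b) Let $\bar\fg$ be the Lie algebra of $\bar G$. The fields in $\bar\fg$ which are timelike somewhere form a non-empty open set. Their flows preserve $\mu$, so by Lemma \ref{LM3} they are precompact in the closed subgroup $\bar G$. Lemma \ref{LM4} gives a decomposition \eqref{dec} of $\bar\fg$ with $\fs\subset[\bar\fg,\bar\fg]$. A connected Lie subgroup and its closure have the same derived algebra (cf. \cite[Chapter III, \S 9.2]{Bou89}). Thus $\fs\subset[\fg,\fg]\subset\fg$.\hfill$\Box$\\

{\bf Proof of Theorem \ref{TH1}.} By Lemma \ref{LM1} the group $G$ has bounded distortion. In case a) of Proposition \ref{PR2} the assertion follows from Theorem \ref{TH2}. In case b) we apply Proposition \ref{PR1} to $\bar G$ and choose $X\in\fs$ with the property stated there. Since $X\in\fg$, its flow preserves a $C^k$-volume $\nu$. The average $\bar\nu$ is a $\bar G$-invariant $C^k$-volume, and the corresponding metric in $[g]$ is $G$-invariant.\hfill$\Box$\\

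Corollary \ref{CO1} is the case $G=\Conf(M,g)^0$ and $k=\infty$. If $\Conf(M,g)$ has finitely many components, then a metric which is invariant under the identity component has finitely many translates, and their sum is invariant under the whole group.

It remains to verify the two examples.\\

{\bf Proof of Proposition \ref{PR3}.} Let $T^2=(\RR/2\pi\ZZ)^2$ with coordinates $(b,x)$. We choose smooth $2\pi$-periodic functions $\alpha,\beta\geq 0$ such that, on $[0,2\pi]$, the function $\alpha$ is positive exactly on $(0,\pi)$ and $\beta$ is positive exactly on $(\pi,2\pi)$. We also require $\beta$ to be strictly increasing on $(\pi,\frac32\pi)$. Let $\varphi^t$ be the flow of $\alpha(b)(2+\cos x)\frac{\partial}{\partial x}$, and let
\[ z(b,x):=(b,x+\beta(b))\ . \]
On each circle $\{b=const\}$ either $z$ or the flow is trivial, so they commute. The flow preserves $\nu_1:=db\,dx/(2+\cos x)$, and $z$ preserves $\nu_2:=db\,dx$.

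No continuous volume $f\,db\,dx$ is invariant under both. Indeed, invariance under the flow forces $(2+\cos x)f(b,x)$ to be independent of $x$ for $0<b<\pi$. Invariance under $z$ forces $f(b,x)$ to be independent of $x$ whenever $\beta(b)/2\pi$ is irrational, and such $b$ accumulate at $\pi$. By continuity both conditions hold at $b=\pi$, which is impossible for $f>0$.

Let $N$ be the quotient of $\RR\times T^2$ by the map $(\theta,q)\mapsto(\theta-2\pi,z(q))$. For $t\in\RR$ and $w\in\CC$ we set
\[ R_t(\theta,q):=(\theta+t,q)\ ,\qquad \tau_w(\theta,q):=\big(\theta,\ \varphi^{\mathrm{Re}(e^{-i\theta}w)}(q)\big)\ . \]
These maps descend to $N$ and satisfy $R_t\tau_wR_{-t}=\tau_{e^{it}w}$. So they define a smooth action of $\tilde E$. A volume $d\theta\otimes\omega_\theta$ on $\RR\times T^2$ descends to $N$ if and only if $\omega_\theta=z^*\omega_{\theta-2\pi}$.

Every one-parameter subgroup of $\tilde E$ either lies in $\CC$ or is conjugate to the factor $\RR$. The maps $R_t$ preserve $d\theta\otimes\nu_2$. For the maps $\tau_w$, let $\eta\geq 0$ be smooth, compactly supported and positive on $[0,2\pi]$, and set
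\[ \omega_\theta:=\sum_{j\in\ZZ}\eta(\theta-2\pi j)\,(z^j)^*\nu_1\ . \]
Each $\omega_\theta$ is invariant under $\varphi^t$. Hence $d\theta\otimes\omega_\theta$ descends to a smooth volume which is preserved by all $\tau_w$.

If a continuous volume $d\theta\otimes\omega_\theta$ were invariant under $\tilde E$, then $\omega_\theta$ would be independent of $\theta$, and invariant under both $z$ and $\varphi^t$. We have seen that this is impossible.\hfill$\Box$\\

{\bf Proof of Proposition \ref{PR4}.} We first determine the complete conformal vector fields of $M_0$. By Liouville's theorem every conformal vector field on the connected set $M_0$ has the form
\[ Y(y)=a+cy+Ay+2g_0(l,y)\,y-Q(y)\,l \]
with $a,l\in\RR^n$, $c\in\RR$ and $A\in\mathfrak{so}(Q)$. If $Y$ is complete on $M_0$, then it is tangent to the hypersurface $\partial C\smallsetminus\{0\}$, since otherwise an integral curve would reach $C$ in finite time. So the polynomial
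\[ Y(P)=dP_y(a)+\big(2cP-2u\cdot u(Ay)\big)+\big(4g_0(l,y)P-Q\cdot dP_y(l)\big) \]
vanishes on $\partial C$. The form $P$ has rank $n\geq 3$. It is therefore irreducible, and it divides each of the three homogeneous parts of $Y(P)$. Since $P$ is non-degenerate and not proportional to $Q$, the parts of degree one and three give $a=l=0$. The part of degree two gives $u\circ A=0$, because $u\cdot u(Ay)$ has rank at most $2$.

Conversely, the flow of a field $cy+Ay$ with $A\in\mathfrak{so}(Q)$ and $u\circ A=0$ preserves $P$ up to scale, and hence preserves $C$. So these fields form the Lie algebra of $\Conf(M_0,g_0)$.

Let $\varphi^t=e^{ct}\exp(tA)$ be the flow of such a field. For $c=0$ it preserves $g_0$. For $c\neq 0$ we may assume $c>0$. The condition $u\circ A=0$ says that $A$ annihilates the null vector $\frac{\partial}{\partial v}$, so all eigenvalues of $A$ are purely imaginary. Hence there is a Euclidean norm whose unit sphere $\Sigma$ is transversal to the flow, and $(t,\sigma)\mapsto\varphi^t\sigma$ is a diffeomorphism from $\RR\times\Sigma$ to $\RR^n\smallsetminus\{0\}$. We define $f(\varphi^t\sigma):=e^{ct}$. The smooth metric $f^{-2}g_0$ is then invariant under the flow.

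Finally, let $e\in\RR^{n-2}$ be a unit vector. The null rotations
\[ \Lambda^t(u,x,v):=\big(u,\ x+tue,\ v-t\langle x,e\rangle-\tfrac12t^2u\big) \]
preserve $Q$ and $u$. So $h_t:=t^{-1}\Lambda^t$ belongs to $\Conf(M_0,g_0)^0$ for all $t>0$. Suppose that this group preserves a continuous metric $f^{-2}g_0$ with $f>0$. Then $f\circ h_t=f/t$. The points $(0,e,0)$ and $(0,0,-1)$ lie in $M_0$, and $h_t(0,e,0)=(0,e/t,-1)$. We obtain
\[ f(0,0,-1)=\lim_{t\to\infty}\frac{f(0,e,0)}{t}=0\ , \]
which is a contradiction.\hfill$\Box$

\begin{thebibliography}{DFMPZ25}

\bibitem[Iwa49]{Iwa49} K. Iwasawa. {\it On some types of topological groups.} Ann. of Math. 50(1949), 507--558.

\bibitem[Mau57]{Mau57} F.I. Mautner. {\it Geodesic flows on symmetric Riemann spaces.} Ann. of Math. 65(1957), 416--431.

\bibitem[LF71]{LF71} J. Lelong-Ferrand. {\it Transformations conformes et quasi-conformes des vari\'et\'es riemanniennes compactes.} Acad. Roy. Belg. Cl. Sci. M\'em. Coll. 39(1971), no. 5.

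\bibitem[Oba71]{Oba71} M. Obata. {\it The conjectures on conformal transformations of Riemannian manifolds.} J. Differential Geom. 6(1971), 247--258.

\bibitem[PS71]{PS71} C. Pugh, M. Shub. {\it Ergodic elements of ergodic actions.} Compositio Math. 23(1971), 115--122.

\bibitem[Kob72]{Kob72} S. Kobayashi. {\it Transformation groups in differential geometry.} Springer, 1972.

\bibitem[Moo80]{Moo80} C.C. Moore. {\it The Mautner phenomenon for general unitary representations.} Pacific J. Math. 86(1980), 155--169.

\bibitem[Bou89]{Bou89} N. Bourbaki. {\it Lie groups and Lie algebras, Chapters 1--3.} Springer, 1989.

\bibitem[D'AG91]{DAG91} G. D'Ambra, M. Gromov. {\it Lectures on transformation groups: geometry and dynamics.} Surveys in differential geometry 1(1991), 19--111.

\bibitem[AS97]{AS97} S. Adams, G. Stuck. {\it The isometry group of a compact Lorentz manifold, I.} Invent. Math. 129(1997), 239--261.

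\bibitem[Zeg98]{Zeg98} A. Zeghib. {\it Sur les espaces-temps homog\`enes.} Geom. Topol. Monogr. 1(1998), 551--576.

\bibitem[Kna02]{Kna02} A.W. Knapp. {\it Lie groups beyond an introduction.} Second edition, Birkh\"auser, 2002.

\bibitem[Fra05]{Fra05} C. Frances. {\it Sur les vari\'et\'es lorentziennes dont le groupe conforme est essentiel.} Math. Ann. 332(2005), 103--119.

\bibitem[PZ10]{PZ10} P. Piccione, A. Zeghib. {\it On the isometry group and the geometric structure of compact stationary Lorentzian manifolds.} arXiv:1002.0814, 2010.

\bibitem[Fra15]{Fra15} C. Frances. {\it About pseudo-Riemannian Lichnerowicz conjecture.} Transform. Groups 20(2015), 1015--1022.

\bibitem[Pec18]{Pec18} V. Pecastaing. {\it Lorentzian manifolds with a conformal action of $\mathrm{SL}(2,\RR)$.} Comment. Math. Helv. 93(2018), 401--439.

\bibitem[MP22]{MP22} K. Melnick, V. Pecastaing. {\it The conformal group of a compact simply connected Lorentzian manifold.} J. Amer. Math. Soc. 35(2022), 81--122.

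\bibitem[FM23]{FM23} C. Frances, K. Melnick. {\it The Lorentzian Lichnerowicz conjecture for real-analytic, three-dimensional manifolds.} J. Reine Angew. Math. 803(2023), 183--218.

\bibitem[Pec23]{Pec23} V. Pecastaing. {\it Conformal actions of solvable Lie groups on closed Lorentzian manifolds.} arXiv:2307.05436, 2023.

\bibitem[DFMPZ25]{DFMPZ25} S. Dumitrescu, C. Frances, K. Melnick, V. Pecastaing, A. Zeghib. {\it A local Lorentzian Ferrand--Obata theorem for conformal vector fields.} arXiv:2511.03713, 2025.

\end{thebibliography}
\end{document}
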